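# A resolvent proof of the central limit theorem for Bures–Wasserstein barycenters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the central limit theorem of Kroshnin, Spokoiny and Suvorikova for empirical Bures–Wasserstein barycenters, including its studentized form. The hypotheses are unchanged: the observations are Hermitian and may be singular, their trace needs only a first moment, and the barycenter may be constrained to an affine subspace. The resolvent identity expresses the difference of two optimal maps exactly as a positive operator applied to the difference of their base points. Uniqueness, consistency, asymptotic normality and convergence of the covariance estimator all follow from this formula.

**Keywords:** Bures–Wasserstein barycenter, Hermitian operators, central limit theorem, resolvent identity.

## 1. Introduction

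Covariance matrices and quantum states both lie in the cone $\mathbb H_+(d)$ of positive semi-definite matrices, inside the space $\mathbb H(d)$ of Hermitian $d\times d$ matrices. Optimal transport and quantum information lead to the same metric on this cone, the Bures–Wasserstein distance (see Bhatia, Jain and Lim, 2019):

$$
d_{BW}^2(Q,S)=\operatorname{tr}Q+\operatorname{tr}S-2\operatorname{tr}\big(Q^{1/2}SQ^{1/2}\big)^{1/2}.
$$

Let $S,S_1,S_2,\dots$ be independent random matrices with a common law $\mathbb P$ on $\mathbb H_+(d)$. Let $\mathbb A\subseteq\mathbb H(d)$ be an affine subspace, such as the whole space or the matrices of unit trace. We write $\mathbb H_{++}(d)$ for the positive definite cone.

**Assumption 1.** $\mathbb P(\mathbb H_{++}(d))>0$ and $\mathbb E\operatorname{tr}S<\infty$.

**Assumption 2.** $\mathbb A\cap\mathbb H_{++}(d)\neq\emptyset$.

The population barycenter $Q_*$ and the empirical barycenter $Q_n$ minimize, respectively,

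$$
\mathcal V(Q)=\mathbb E\,d_{BW}^2(Q,S)
\qquad\text{and}\qquad
\mathcal V_n(Q)=\frac1n\sum_{i=1}^n d_{BW}^2(Q,S_i)
$$

over $\mathbb A\cap\mathbb H_+(d)$. The main theorem of Kroshnin, Spokoiny and Suvorikova (2019), cited below as [KSS], states that $\sqrt n\,(Q_n-Q_*)$ is asymptotically normal under these two assumptions, and that it can be studentized. This note gives a simpler proof.

### 1.1. Contribution of this note

**An exact equation for $Q_n$.** The barycenter is determined by an equation in the optimal maps $T_Q^S$. In [KSS] this equation is linearized by computing the differential of $Q\mapsto T_Q^S$, studying its properties and bounding the remainder. Consistency of $Q_n$ is proved separately. We start instead from an identity

$$
T_P^S-T_Q^S=\mathbf L^S_{P,Q}(Q-P),
$$

valid for all positive definite $P$ and $Q$. The operator $\mathbf L^S_{P,Q}$ is explicit, and its positivity and its dependence on $Q$ can be read off its definition. Averaging over the sample gives

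$$
Q_n-Q_*=\mathbf G_n^{-1}\,\overline Y_n ,
$$

where $\overline Y_n$ is a mean of centered i.i.d. matrices. The same equation forces $Q_n$ and $\mathbf G_n$ to converge, and the theorem follows.

**Tools.** The probabilistic input consists of the ordinary strong law, the finite-dimensional central limit theorem and Slutsky's lemma. About the semi-definite order we use three elementary facts: inversion reverses it, ordered eigenvalues increase with it, and $\operatorname{tr}AB\ge0$ for $A,B\succeq0$. No earlier result on barycenters or M-estimators is assumed.

Section 2 states the results, and Section 3 relates them to earlier work. The complete proof of the theorem is in Appendix A. Appendix B derives the other two limit laws of [KSS]. Their concentration inequalities, which need an additional tail assumption, are not treated here.

## 2. Results

We regard $\mathbb H(d)$ as a real Euclidean space with scalar product $\langle X,Y\rangle=\operatorname{tr}XY$ and norm $\|\cdot\|_F$. Operator norms are denoted by $\|\cdot\|$. Linear operators acting on matrices are set in bold, and $Y\otimes Y$ is the operator $X\mapsto\langle Y,X\rangle Y$.

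Let $\mathbb M$ be the linear subspace parallel to $\mathbb A$, and let $\boldsymbol\Pi$ be the orthogonal projector onto it. We exclude the trivial case $\mathbb M=\{0\}$. For an operator $\mathbf B$ on $\mathbb H(d)$, put $(\mathbf B)_{\mathbb M}=\boldsymbol\Pi\mathbf B|_{\mathbb M}$.

### 2.1. Bures–Wasserstein distance and optimal maps

For $Q\succ0$ and $S\succeq0$, the optimal map is

$$
T_Q^S=S^{1/2}\big(S^{1/2}QS^{1/2}\big)^{-1/2}S^{1/2},
$$

where the negative power is taken to be zero on the kernel. Since $S^{1/2}QS^{1/2}$ and $S^{1/2}$ have the same kernel, multiplying out gives $T_Q^SQT_Q^S=S$. Hence $Q^{1/2}T_Q^SQ^{1/2}$ is the positive square root of $Q^{1/2}SQ^{1/2}$, and

$$
d_{BW}^2(Q,S)=\operatorname{tr}Q+\operatorname{tr}S-2\langle Q,T_Q^S\rangle
=\big\|Q^{1/2}(T_Q^S-I)\big\|_F^2 .
\tag{2.1}
$$

Taking the trace in $T_Q^SQT_Q^S=S$ also gives

$$
\|T_Q^S\|_F^2\le\|Q^{-1}\|\operatorname{tr}S .
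\tag{2.2}
$$

For $P,Q\succ0$, $t>0$ and $X\in\mathbb H(d)$, define

$$
\begin{aligned}
R_Q=R_Q(S,t)&=S^{1/2}\big(t^2I+S^{1/2}QS^{1/2}\big)^{-1}S^{1/2},\\
\mathbf L^S_{P,Q}(X)&=\frac1\pi\int_0^\infty\big(R_PXR_Q+R_QXR_P\big)\,dt .
\end{aligned}
\tag{2.3}
$$

If $\mu$ is a probability measure on $\mathbb H_+(d)$, then $T_Q^\mu$ and $\mathbf L^\mu_{P,Q}$ denote the averages of $T_Q^S$ and $\mathbf L^S_{P,Q}$ over $S\sim\mu$. A single matrix $S$ corresponds to a point mass.

**Lemma 2.1 (Exact linearization).** *Let $\int\operatorname{tr}S\,d\mu<\infty$ and $P,Q,W\succ0$.*

**(I)** *The operator $\mathbf L^\mu_{P,Q}=\mathbf L^\mu_{Q,P}$ is well defined, self-adjoint and positive semi-definite, with $\|\mathbf L^\mu_{P,Q}\|\le\|P^{-1}\|\operatorname{tr}T_Q^\mu$. It is positive definite if $\mu(\mathbb H_{++}(d))>0$.*

**(II)** $T_P^\mu-T_Q^\mu=\mathbf L^\mu_{P,Q}(Q-P)$.

**(III)** *With $\delta=\|P^{-1/2}QP^{-1/2}-I\|$,*

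$$
(1-\delta)\,\mathbf L^\mu_{W,Q}\preceq\mathbf L^\mu_{W,P}\preceq(1+\delta)\,\mathbf L^\mu_{W,Q}.
$$

**(IV)** *The map $Q\mapsto T_Q^\mu$ is differentiable on $\mathbb H_{++}(d)$, with differential $\mathbf{dT}_Q^\mu=-\mathbf L^\mu_{Q,Q}$.*

### 2.2. Existence and uniqueness of $Q_*$ and $Q_n$

**Theorem 2.1 (Existence and uniqueness; [KSS], Theorem 2.1).** *Under Assumptions 1 and 2, the function $\mathcal V$ has exactly one minimizer $Q_*$ on $\mathbb A\cap\mathbb H_+(d)$. It is positive definite, and it is the only solution of*

$$
\boldsymbol\Pi\big(\mathbb E\,T_Q^S-I\big)=0,\qquad Q\in\mathbb A\cap\mathbb H_{++}(d).
\tag{2.4}
$$

The theorem applies to the empirical law $\mathbb P_n$ once one of $S_1,\dots,S_n$ is positive definite. Almost surely this holds for all large $n$, so the choice of $Q_n$ on the complementary event does not affect any limit below.

On the event of uniqueness $Q_n$ is measurable. Indeed, it lies in a compact set $K\subset\mathbb A\cap\mathbb H_+(d)$ exactly when $\inf_K\mathcal V_n=\inf_{\mathbb A\cap\mathbb H_+(d)}\mathcal V_n$, and both infima can be taken over countable dense subsets.

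### 2.3. Convergence of $Q_n$ and $d_{BW}(Q_n,Q_*)$

The limiting covariance and its estimator are those of [KSS]. Put

$$
\begin{aligned}
\boldsymbol\Sigma&=\operatorname{Var}\big(T_{Q_*}^S\big),
&\hat{\boldsymbol\Sigma}_n&=\frac1n\sum_{i=1}^n\big(T_{Q_n}^{S_i}-I\big)\otimes\big(T_{Q_n}^{S_i}-I\big),\\
\mathbf F&=-\mathbb E\big(\mathbf{dT}_{Q_*}^S\big)_{\mathbb M},
&\hat{\mathbf F}_n&=-\frac1n\sum_{i=1}^n\big(\mathbf{dT}_{Q_n}^{S_i}\big)_{\mathbb M},\\
\boldsymbol\Xi&=\mathbf F^{-1}(\boldsymbol\Sigma)_{\mathbb M}\mathbf F^{-1},
&\hat{\boldsymbol\Xi}_n&=\hat{\mathbf F}_n^{-1}(\hat{\boldsymbol\Sigma}_n)_{\mathbb M}\hat{\mathbf F}_n^{-1}.
\end{aligned}
$$

The covariance $\boldsymbol\Sigma$ is finite by (2.2). The operator $\mathbf F$ is finite and positive definite by Lemma 2.1 (I) and (IV).

**Theorem 2.2 (Central limit theorem; [KSS], Theorem 2.2).** *Under Assumptions 1 and 2, $Q_n\to Q_*$ and $\hat{\boldsymbol\Xi}_n\to\boldsymbol\Xi$ almost surely, and*

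$$
\sqrt n\,(Q_n-Q_*)\rightharpoonup\mathcal N(0,\boldsymbol\Xi).
\tag{A}
$$

*If $(\boldsymbol\Sigma)_{\mathbb M}$ is non-degenerate, in particular if $\boldsymbol\Sigma$ is, then*

$$
\sqrt n\;\hat{\boldsymbol\Xi}_n^{-1/2}(Q_n-Q_*)\rightharpoonup\mathcal N\big(0,(\mathbf{Id})_{\mathbb M}\big).
\tag{B}
$$

Here $\rightharpoonup$ denotes convergence in law. Almost surely the empirical inverses exist for all large $n$. They may be defined arbitrarily otherwise.

**Corollary 2.1 (Limit law of the distance; [KSS], Corollary 2.1).** *Under Assumptions 1 and 2,*

$$
\sqrt n\,d_{BW}(Q_n,Q_*)\rightharpoonup\big\|Q_*^{1/2}\,\mathbf{dT}_{Q_*}^{Q_*}(Z)\big\|_F,
\qquad Z\sim\mathcal N(0,\boldsymbol\Xi).
$$

*If $Z_n\sim\mathcal N(0,\hat{\boldsymbol\Xi}_n)$ given the sample, then almost surely the conditional law of $\|Q_n^{1/2}\,\mathbf{dT}_{Q_n}^{Q_n}(Z_n)\|_F$ converges weakly to the same limit.*

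### 2.4. Central limit theorem for $\mathcal V_n$

**Corollary 2.2 (Limit law of the variance).** *Under Assumptions 1 and 2, if $\mathbb E(\operatorname{tr}S)^2<\infty$, then*

$$
\sqrt n\,\big(\mathcal V_n(Q_n)-\mathcal V(Q_*)\big)\rightharpoonup\mathcal N\big(0,\operatorname{Var}d_{BW}^2(Q_*,S)\big).
$$

This is Theorem 2.4 of [KSS], where it is stated for almost surely positive definite $S$.

## 3. Connection to other work

### 3.1. Connection to the original proof

Three ideas are retained from [KSS]. The first is to exclude a singular minimizer by moving it toward a positive definite point of $\mathbb A$. The second is to compare operators at $Q_n$ and $Q_*$ in the semi-definite order. The third is to pair the estimating equation with $Q_n-Q_*$. They do this in their Lemma B.1 to prove concentration, and our inequality (A.5) is a variant of that lemma.

The simplification comes from using the two-point operator (2.3) in place of the differential. The table compares the two proofs step by step.

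| Step | In [KSS] | Here |
|---|---|---|
| Linearization of $T_Q^S$ | Inverse function theorem and Neumann series in an eigenbasis (Lemmas A.1, A.2) | $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$ |
| Positivity and comparison | Entrywise estimates, inversion of the differential, operator monotonicity of the square root (Lemma A.3) | The trace formula (A.2) |
| Remainder | Integration of the differential along a segment (Lemma A.4) | There is none |
| $Q_*\succ0$ | Block asymptotics of an inverse square root | One eigenvalue inequality |
| Uniqueness | Strict concavity of $\operatorname{tr}X^{1/2}$, quoted in Lemma A.5 | Positivity of $\mathbf L_{P,Q}$ |
| Consistency | Uniform law of large numbers and convergence of minimizers | The strong law at the single point $Q_*$ |

### 3.2. Connection to operator means

The ingredients of (2.3) are classical. The matrix $T_Q^S$ is the geometric mean of $Q^{-1}$ and $S$, and formula (A.1) below is its representation as an integral of parallel sums (Kubo and Ando, 1980). Writing $f(A)-f(B)$ as a linear image of $A-B$ is the basic device of the theory of double operator integrals (Birman and Solomyak, 2003).

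The closest formula is due to Bhatia, Jain and Lim (2018, Section 3). For $S\succ0$ they express the Hessian of the fidelity by the integral which is, up to a constant factor, our $\mathbf L^S_{Q,Q}$, and they deduce strong convexity. Kim, Mer and Pálfia (2026) use another integral formula for the differential to construct barycenters of bounded operators. In the present argument the two base points are kept distinct and $S$ may be singular, which lets one operator carry the whole statistical proof.

### 3.3. Connection to other limit theorems

Wasserstein barycenters were introduced by Agueh and Carlier (2011). The same authors (2017) proved a central limit theorem in special cases, among them finitely supported laws on Gaussian measures. Santoro and Panaretos (2023) treat unconstrained barycenters of covariance operators on a Hilbert space. In finite dimension, their regularity hypothesis requires $S\succ0$ almost surely.

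Kroshnin, Spokoiny and Suvorikova (2021) obtain Gaussian and bootstrap approximations under exponential tail conditions. They also write the estimation error as an inverse operator applied to the empirical gradient. Their operator is the Hessian averaged along a segment, so it presupposes the differential computed in [KSS].

Part (A) could also be approached through the theory of convex M-estimators (Haberman, 1989; Niemiro, 1992; Brunel, 2025). One would still have to show that $Q_*$ is positive definite and that $\mathcal V$ has a non-degenerate Hessian there, and then treat (B) separately. With Lemma 2.1 available, that theory is not needed.

## References

M. Agueh and G. Carlier (2011). Barycenters in the Wasserstein space. *SIAM J. Math. Anal.* 43, 904–924.

M. Agueh and G. Carlier (2017). Vers un théorème de la limite centrale dans l'espace de Wasserstein ? *C. R. Math. Acad. Sci. Paris* 355, 812–818.

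R. Bhatia, T. Jain and Y. Lim (2018). Strong convexity of sandwiched entropies and related optimization problems. arXiv:1807.00978.

R. Bhatia, T. Jain and Y. Lim (2019). On the Bures–Wasserstein distance between positive definite matrices. *Expo. Math.* 37, 165–191.

M. Sh. Birman and M. Solomyak (2003). Double operator integrals in a Hilbert space. *Integral Equations Operator Theory* 47, 131–168.

V.-E. Brunel (2025). Asymptotics of constrained M-estimation under convexity. arXiv:2511.04612.

S. J. Haberman (1989). Concavity and estimation. *Ann. Statist.* 17, 1631–1661.

S. Kim, V. N. Mer and M. Pálfia (2026). On the Wasserstein barycenter of positive definite operators. arXiv:2607.29142.

[KSS] A. Kroshnin, V. Spokoiny and A. Suvorikova (2019). Statistical inference for Bures–Wasserstein barycenters. arXiv:1901.00226. Published in *Ann. Appl. Probab.* 31 (2021), 1264–1298. Statement numbers refer to the preprint.

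A. Kroshnin, V. Spokoiny and A. Suvorikova (2021). Multiplier bootstrap for Bures–Wasserstein barycenters. arXiv:2111.12612.

F. Kubo and T. Ando (1980). Means of positive linear operators. *Math. Ann.* 246, 205–224.

W. Niemiro (1992). Asymptotics for M-estimators defined by convex minimization. *Ann. Statist.* 20, 1514–1533.

L. V. Santoro and V. M. Panaretos (2023). Large sample theory for Bures–Wasserstein barycentres. arXiv:2305.15592.

## Appendix A. Proof of the central limit theorem

### A.1. Properties of $T_Q^S$ and $\mathbf L^S_{P,Q}$

*Proof of Lemma 2.1.* It suffices to prove (I)–(III) for a single matrix $S$. The bound in (I), together with (2.2), then allows us to integrate them against $\mu$.

For $\lambda>0$ we have $\lambda^{-1/2}=\frac2\pi\int_0^\infty(t^2+\lambda)^{-1}dt$. Apply this to the non-zero eigenvalues of $S^{1/2}QS^{1/2}$. The kernel of that matrix is annihilated by the outer factors $S^{1/2}$ in $R_Q$, so

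$$
T_Q^S=\frac2\pi\int_0^\infty R_Q\,dt .
\tag{A.1}
$$

**(I) Boundedness and positivity.** With $C=P^{1/2}S^{1/2}$,

$$
0\preceq P^{1/2}R_PP^{1/2}=C(t^2I+C^*C)^{-1}C^*=CC^*(t^2I+CC^*)^{-1}\preceq I .
$$

Thus $\|R_P\|\le\|P^{-1}\|$. Also $\|R_Q\|\le\operatorname{tr}R_Q$. By (A.1), the integral in (2.3) converges absolutely and $\|\mathbf L^S_{P,Q}\|\le\|P^{-1}\|\operatorname{tr}T_Q^S$. Cyclicity of the trace gives self-adjointness and

$$
\big\langle X,\mathbf L^S_{P,Q}(X)\big\rangle=\frac2\pi\int_0^\infty\operatorname{tr}\big(XR_PX\,R_Q\big)\,dt .
\tag{A.2}
$$

The integrand equals $\|R_P^{1/2}XR_Q^{1/2}\|_F^2\ge0$. If $S\succ0$, then $R_P$ and $R_Q$ are invertible, so the integrand is positive for $X\ne0$.

**(II) Resolvent identity.** Put $B_Q=t^2I+S^{1/2}QS^{1/2}$. Then

$$
R_P-R_Q=S^{1/2}B_P^{-1}(B_Q-B_P)B_Q^{-1}S^{1/2}=R_P(Q-P)R_Q .
$$

Average this equality with its adjoint and integrate, using (A.1).

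**(III) Comparison.** From $(1-\delta)P\preceq Q\preceq(1+\delta)P$ we get $(1-\delta)B_P\preceq B_Q\preceq(1+\delta)B_P$. Inverting, and multiplying by $S^{1/2}$ on both sides, gives

$$
(1-\delta)R_Q\preceq R_P\preceq(1+\delta)R_Q ,
$$

where the left inequality is trivial if $\delta\ge1$. Take the trace against $XR_WX\succeq0$, integrate, and use (A.2).

**(IV) Differentiability.** For $\delta<1$, part (III) with $W=P$ places $\mathbf L^\mu_{P,Q}$ between $(1+\delta)^{-1}\mathbf L^\mu_{P,P}$ and $(1-\delta)^{-1}\mathbf L^\mu_{P,P}$. Hence $\mathbf L^\mu_{P,Q}\to\mathbf L^\mu_{P,P}$ as $Q\to P$, and the claim follows from (II). ∎

### A.2. Existence and uniqueness of $Q_*$

*Proof of Theorem 2.1.* The matrices $Q^{1/2}SQ^{1/2}$ and $S^{1/2}QS^{1/2}$ have the same eigenvalues, so

$$
\mathcal V(Q)=\operatorname{tr}Q+\mathbb E\operatorname{tr}S-2f(Q),
\qquad
f(Q)=\mathbb E\operatorname{tr}\big(S^{1/2}QS^{1/2}\big)^{1/2}.
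$$

**Existence.** The integrand of $f$ is continuous in $Q$ and at most $(d\,\|Q\|\operatorname{tr}S)^{1/2}$. Therefore $\mathcal V$ is continuous on $\mathbb H_+(d)$ and tends to infinity with $\|Q\|$. It attains its minimum on the non-empty closed set $\mathbb A\cap\mathbb H_+(d)$.

**Positive definiteness.** Let $P\in\mathbb A\cap\mathbb H_+(d)$ be singular. Choose $W\in\mathbb A\cap\mathbb H_{++}(d)$, and put $P_s=(1-s)P+sW$ for $0<s<1$. With $w(S)=\lambda_{\min}(S^{1/2}WS^{1/2})$,

$$
S^{1/2}P_sS^{1/2}\succeq(1-s)\,S^{1/2}PS^{1/2}+s\,w(S)\,I .
$$

Compare the ordered eigenvalues of the two sides and sum their square roots. Since one eigenvalue of $S^{1/2}PS^{1/2}$ is zero,

$$
f(P_s)\ge\sqrt{1-s}\,f(P)+c\sqrt s,\qquad c=\mathbb E\sqrt{w(S)} .
$$

Assumption 1 gives $c>0$. Thus $\mathcal V(P_s)-\mathcal V(P)\le-2c\sqrt s+O(s)$, which is negative for small $s$. So $P$ is not a minimizer.

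**The equation.** On $\mathbb H_{++}(d)$ we have $f(Q)=\langle Q,T_Q^{\mathbb P}\rangle$ by (2.1). Differentiating $T^{\mathbb P}_{aQ}=a^{-1/2}T_Q^{\mathbb P}$ at $a=1$ gives $\mathbf L^{\mathbb P}_{Q,Q}(Q)=\frac12T_Q^{\mathbb P}$, by (IV). The product rule and self-adjointness now yield

$$
\nabla\mathcal V(Q)=I-2\big(T_Q^{\mathbb P}-\mathbf L^{\mathbb P}_{Q,Q}(Q)\big)=I-T_Q^{\mathbb P}.
$$

Every minimizer is positive definite, hence stationary along $\mathbb M$. So it solves (2.4).

**Uniqueness.** If $P$ and $Q$ solve (2.4), then $Q-P\in\mathbb M$, while $T_P^{\mathbb P}-T_Q^{\mathbb P}$ is orthogonal to $\mathbb M$. By (II), $\langle Q-P,\mathbf L^{\mathbb P}_{P,Q}(Q-P)\rangle=0$. By (I), $P=Q$. ∎

### A.3. Central limit theorem for $Q_n$

*Proof of Theorem 2.2.* Limits written with $\to$ hold almost surely. Take $n$ large enough that the sample contains a positive definite matrix, and put

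$$
X_n=Q_n-Q_*\in\mathbb M,\qquad
\delta_n=\|Q_*^{-1/2}X_nQ_*^{-1/2}\|,\qquad
Y_i=\boldsymbol\Pi\big(T_{Q_*}^{S_i}-I\big).
$$

By (2.4) and (2.2), the $Y_i$ are i.i.d., centered and square integrable, with covariance $(\boldsymbol\Sigma)_{\mathbb M}$. Let $\overline Y_n$ be the mean of $Y_1,\dots,Y_n$. We use three positive definite operators on $\mathbb M$:

$$
\mathbf F_n=\big(\mathbf L^{\mathbb P_n}_{Q_*,Q_*}\big)_{\mathbb M},\qquad
\mathbf G_n=\big(\mathbf L^{\mathbb P_n}_{Q_*,Q_n}\big)_{\mathbb M},\qquad
\hat{\mathbf F}_n=\big(\mathbf L^{\mathbb P_n}_{Q_n,Q_n}\big)_{\mathbb M}.
$$

By (IV), the last one agrees with the definition in Section 2.3. The strong law gives $\overline Y_n\to0$ and $\mathbf F_n\to\mathbf F\succ0$.

Equation (2.4) for $\mathbb P_n$ reads $\boldsymbol\Pi I=\boldsymbol\Pi T_{Q_n}^{\mathbb P_n}$. Hence, by (II),

$$
\overline Y_n=\boldsymbol\Pi\big(T_{Q_*}^{\mathbb P_n}-T_{Q_n}^{\mathbb P_n}\big)=\mathbf G_nX_n .
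\tag{A.3}
$$

Apply (III) with $P=Q_*$ and $Q=Q_n$, first for $W=Q_*$ and then for $W=Q_n$:

$$
\begin{aligned}
(1-\delta_n)\mathbf G_n&\preceq\mathbf F_n\preceq(1+\delta_n)\mathbf G_n,\\
(1-\delta_n)\hat{\mathbf F}_n&\preceq\mathbf G_n\preceq(1+\delta_n)\hat{\mathbf F}_n .
\end{aligned}
\tag{A.4}
$$

**Proof of (A).** By (A.3) and (A.4),

$$
\lambda_{\min}(\mathbf F_n)\|X_n\|_F^2
\le(1+\delta_n)\langle X_n,\mathbf G_nX_n\rangle
\le(1+\delta_n)\|X_n\|_F\|\overline Y_n\|_F .
$$

Since $\delta_n\le\|Q_*^{-1}\|\,\|X_n\|_F$, it follows that

$$
\frac{\delta_n}{1+\delta_n}\le\frac{\|Q_*^{-1}\|\,\|\overline Y_n\|_F}{\lambda_{\min}(\mathbf F_n)}\to0 .
\tag{A.5}
$$

Thus $\delta_n\to0$, that is, $Q_n\to Q_*$. Now (A.4) shows that $\mathbf G_n\to\mathbf F$ and $\hat{\mathbf F}_n\to\mathbf F$. By (A.3), the classical central limit theorem and Slutsky's lemma,

$$
\sqrt n\,X_n=\mathbf G_n^{-1}\big(\sqrt n\,\overline Y_n\big)
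\rightharpoonup\mathcal N\big(0,\mathbf F^{-1}(\boldsymbol\Sigma)_{\mathbb M}\mathbf F^{-1}\big).
$$

**Proof of (B).** Put $\hat Y_i=\boldsymbol\Pi(T_{Q_n}^{S_i}-I)$, so that $(\hat{\boldsymbol\Sigma}_n)_{\mathbb M}=\frac1n\sum_i\hat Y_i\otimes\hat Y_i$. By (II) and the bound in (I),

$$
\frac1n\sum_{i=1}^n\|\hat Y_i-Y_i\|_F^2
\le\|Q_n^{-1}\|^2\,\|X_n\|_F^2\cdot\frac1n\sum_{i=1}^n\big(\operatorname{tr}T_{Q_*}^{S_i}\big)^2\to0,
$$

because the last average has a finite limit by (2.2) and the strong law. Moreover,

$$
\|\hat Y_i\otimes\hat Y_i-Y_i\otimes Y_i\|\le2\|Y_i\|_F\|\hat Y_i-Y_i\|_F+\|\hat Y_i-Y_i\|_F^2 .
$$

Averaging and using the Cauchy–Schwarz inequality, we see that $(\hat{\boldsymbol\Sigma}_n)_{\mathbb M}$ has the same limit as $\frac1n\sum_iY_i\otimes Y_i$, namely $(\boldsymbol\Sigma)_{\mathbb M}$. Together with $\hat{\mathbf F}_n\to\mathbf F$, this gives $\hat{\boldsymbol\Xi}_n\to\boldsymbol\Xi$.

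If $(\boldsymbol\Sigma)_{\mathbb M}\succ0$, then $\boldsymbol\Xi\succ0$ and $\hat{\boldsymbol\Xi}_n^{-1/2}\to\boldsymbol\Xi^{-1/2}$. So (B) follows from (A) and Slutsky's lemma. ∎

## Appendix B. Limit laws for $d_{BW}(Q_n,Q_*)$ and $\mathcal V_n$

We keep the notation of Appendix A.3.

*Proof of Corollary 2.1.* Since $T_{Q_*}^{Q_*}=I$, formula (2.1) and part (II) of Lemma 2.1 give

$$
\sqrt n\,d_{BW}(Q_n,Q_*)=\big\|Q_n^{1/2}\,\mathbf L^{Q_*}_{Q_*,Q_n}(\sqrt n\,X_n)\big\|_F .
$$

By (III) and (IV), $\mathbf L^{Q_*}_{Q_*,Q_n}\to-\mathbf{dT}_{Q_*}^{Q_*}$. The first claim now follows from (A).

For the second, differentiate $T_Q^SQT_Q^S=S$ with respect to $Q$ at $Q=S\succ0$. This shows that $-\mathbf{dT}_Q^Q$ is the inverse of the operator $Y\mapsto QY+YQ$, so it depends continuously on $Q\succ0$. The claim follows because $Q_n\to Q_*$ and $\hat{\boldsymbol\Xi}_n\to\boldsymbol\Xi$ almost surely. ∎

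*Proof of Corollary 2.2.* On $\mathbb H_{++}(d)$ the function $\mathcal V_n$ has gradient $I-T_Q^{\mathbb P_n}$, as in Appendix A.2, and Hessian $\mathbf L^{\mathbb P_n}_{Q,Q}\succeq0$. It is therefore convex, and

$$
0\le\mathcal V_n(Q_*)-\mathcal V_n(Q_n)
\le\big\langle T_{Q_*}^{\mathbb P_n}-I,\,X_n\big\rangle
=\langle\overline Y_n,X_n\rangle=O_{\mathbb P}(1/n).
$$

It remains to apply the classical central limit theorem to $\mathcal V_n(Q_*)$. Its summands are square integrable, since $0\le d_{BW}^2(Q_*,S)\le\operatorname{tr}Q_*+\operatorname{tr}S$. ∎
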